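\documentclass[11pt,a4paper,reqno]{amsproc}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[The enhanced area law without a Fermi surface]{The enhanced area law without a Fermi surface:\\ Szeg\H{o}-type traces for the Hofstadter model\\ and the critical almost Mathieu operator}
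\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Szeg\H{o}-type traces, including the entanglement entropy, for the Fermi projection of the critical almost Mathieu operator ($d=1$) and of the Hofstadter model with irrational flux ($d=2$). For a flux of bounded type, the entropy of a cube of side $L$ has the exact order $L^{d-1}\log L$ at almost every filling and at every rational filling, even though the critical spectrum has measure zero. The area law can hold only if the filling is a gap label. For almost every flux we obtain the same order up to a factor $(\log\log L)^{1+\varepsilon}$. The lower bound comes from an arithmetic inequality valid for every projection that commutes with the magnetic translations. The upper bound holds at every Fermi energy for all analytic one-frequency Schr\"odinger operators.
\end{abstract}

\maketitle

\section{Introduction}

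Let $A_L$ be the $L\times L$ Toeplitz matrix of a real symbol $a$ on the circle, and let $h$ be a smooth function. By Szeg\H{o}'s theorems, $\Tr h(A_L)$ is $L$ times the mean of $h\circ a$ plus a correction, which stays bounded if $a$ is smooth. Jumps of $a$ produce a correction of order $\log L$. For truncations to a cube $\Lambda_L$ of side $L$ in $d$ dimensions the corresponding orders are $L^{d-1}$ and $L^{d-1}\log L$ \cite{LW,Sob}. A case of particular interest is the Fermi projection $P=1_{(-\infty,E]}(H)$ of a Hamiltonian $H$, together with the function
\begin{equation}\label{eq:entropy}
h(t)=-t\log t-(1-t)\log(1-t).
\end{equation}
Here the volume term vanishes, and $\Tr h(P_{\Lambda_L})$ is the entanglement entropy of the ground state of free fermions. One speaks of an \emph{area law} if it is $\mathcal O(L^{d-1})$ and of an \emph{enhanced area law} if it has the order $L^{d-1}\log L$. For the Laplacian the second alternative holds, and the coefficient is an integral over the Fermi surface \cite{GK,LSS1,Wolf}.

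Kirsch and Pastur \cite{KP} initiated the study of such traces for ergodic operators $H$. The insulating case is by now well developed. Exponential decay of the averaged kernel of $P$ implies the area law \cite{EPS}, and for smooth $h$ Dietlein \cite{Di} obtained an expansion in powers of $L$ down to the constant term. Pastur and Shamis \cite{PS1} verified the decay for many deterministic potentials, among them the supercritical almost Mathieu potential. Logarithmic enhancement has been proved for one-dimensional periodic operators \cite{PfS}, for local perturbations of the Laplacian \cite{MS} and in the semiclassical limit \cite{MZ}. A logarithmic lower bound is also known at the isolated critical energies of the random dimer model \cite{MPS}. All these results fit the heuristic, formulated in \cite{Di}, that the logarithm requires a Fermi energy in a conducting part of the spectrum. See \cite{PS2} for a recent survey.

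The standard model of the transition between the two regimes is the almost Mathieu operator at critical coupling. Its two-dimensional form is the Hofstadter model of a lattice electron in a magnetic field of irrational flux $\alpha$. The spectrum is a Cantor set of measure zero \cite{Last,AK,BJK}, so there is no Fermi surface, and localization is absent as well. Numerical work on the chain indicates logarithmic growth of the entropy, with exceptions at special fillings \cite{RS,RZJ,Go}. We know of no rigorous result on the order of growth at Fermi energies in this spectrum.

In this paper we determine that order. Let $\nu$ be the filling, that is, the integrated density of states at the Fermi energy. If $\alpha$ is of bounded type, for instance the golden mean, then
\begin{equation}\label{eq:informal}
c\,L^{d-1}\log L\le \E\big[\Tr h(P_{\Lambda_L})\big]\le C\,L^{d-1}\log L\qquad(L\text{ large})
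\end{equation}
for almost every $\nu$ and for every rational $\nu\in(0,1)$. Moreover, the area law fails for \emph{every} $\nu\notin\Z+\alpha\Z$. Thus the enhancement can be the typical behaviour of an operator that has no absolutely continuous spectrum at all. Its origin is arithmetic and has nothing to do with transport. The lower bound uses only that $P$ is a projection of density $\nu$ which commutes with the magnetic translations. It therefore applies to every periodic Schr\"odinger operator in a constant magnetic field, on $\Z^2$ or on $\R^2$.

Two ideas lead to \eqref{eq:informal}. For the lower bound we show that every continued fraction denominator $q$ of $\alpha$ forces an entanglement of at least $c\dist(q\nu,\Z)$ per unit boundary length on the length scale $q$. The proof adapts the twist argument of Lieb, Schultz and Mattis \cite{LSM,YOA}, in the form of Resta's determinant \cite{Re}, to states without a spectral gap. For gapped states, filling constraints from magnetic translations are discussed in \cite{LRO}. For the upper bound we prove a Combes--Thomas estimate in which the decay rate is governed by the density of states near $E$ rather than by the distance to the spectrum. Decay is tied to eigenvalue counting as in Thouless' formula \cite{Th}, and zeros of determinants are counted as in \cite{GS}. No modulus of continuity of the integrated density of states is needed.

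Section \ref{sec:model} introduces the models and states the main result, Theorem \ref{th:main}. It rests on two more general results, Theorems \ref{th:lower} and \ref{th:upper}, which are proved in Sections \ref{sec:lower} and \ref{sec:upper}. Both sections open with an outline. The two bounds are combined in Section \ref{sec:main}.

\section{Model and Result}\label{sec:model}

\subsection{Model}
We write $\T=\R/\Z$, $|t|_\T=\dist(t,\Z)$ and $e(t)=e^{2\pi it}$. Integration over $\theta\in\T$ is denoted by $\E$. For $\alpha\in[0,1)$ and a real-analytic function $v:\T\to\R$ consider the ergodic operator
\begin{equation}\label{eq:qp}
(H_\theta\psi)(n)=\psi(n+1)+\psi(n-1)+v(\theta+n\alpha)\psi(n)
\end{equation}
on $\ell^2(\Z)$. For $v(\theta)=2\lambda\cos2\pi\theta$ with $\lambda>0$ this is the \emph{almost Mathieu operator}, which is called critical if $\lambda=1$. The \emph{Hofstadter operator} on $\ell^2(\Z^2)$ is
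\begin{equation}\label{eq:hof}
\widehat H_\lambda=U+U^*+\lambda(V+V^*),
\end{equation}
where $(U\psi)(x)=\psi(x_1+1,x_2)$ and $(V\psi)(x)=e(\alpha x_1)\psi(x_1,x_2+1)$.

More generally, let $\cK$ be a separable Hilbert space. We call a bounded operator $A$ on $\ell^2(\Z^2;\cK)$ \emph{covariant} if it commutes with the magnetic translations
\[
(T_1\psi)(x)=e(\alpha x_2)\psi(x_1+1,x_2),\qquad (T_2\psi)(x)=\psi(x_1,x_2+1).
\]
Its matrix entries $A(x,y)$ are operators on $\cK$, and $A(x,y)$ agrees with $A(0,y-x)$ up to a phase. The Fourier transform in $x_2$ decomposes $A$ into fibres $A_\theta$ on $\ell^2(\Z;\cK)$, with
\begin{equation}\label{eq:fibre}
A_\theta(0,m)=\sum_{k\in\Z}A\big(0,(m,k)\big)e(k\theta),\qquad A_{\theta+\alpha}(n,m)=A_\theta(n+1,m+1).
\end{equation}
The operator $\widehat H_\lambda$ is covariant, and its fibres are the almost Mathieu operators. The antiunitary map $(\mathcal R\psi)(x)=e(-\alpha x_1x_2)\overline{\psi(x_2,x_1)}$ interchanges $U$ and $V$. Hence for every bounded real Borel function $g$ we have the Aubry duality relation
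\begin{equation}\label{eq:dual}
\big|g(\widehat H_\lambda)\big(0,(y_1,y_2)\big)\big|=\big|g(\lambda\widehat H_{1/\lambda})\big(0,(y_2,y_1)\big)\big|.
\end{equation}

Let $H$ stand for \eqref{eq:qp} if $d=1$ and for \eqref{eq:hof} if $d=2$. In the second case $\E$ is redundant. The density of states measure $\mu(W)=\E[1_W(H)(0,0)]$ has no atoms \cite{PF}. So for every \emph{filling} $\nu\in(0,1)$ there is a Fermi energy $E$ with $\mu((-\infty,E])=\nu$, and $P=1_{(-\infty,E]}(H)$ almost surely depends on $\nu$ only. We study
\begin{equation}\label{eq:S}
S_L(\nu):=\E\big[\Tr h(P_{\Lambda_L})\big],\qquad \Lambda_L:=\{1,\dots,L\}^d.
\end{equation}
Here $P_\Lambda=\chi_\Lambda P\chi_\Lambda$, and $\chi_\Lambda$ is the projection onto the sites in $\Lambda$. The test function $h:[0,1]\to\R$ is continuous and satisfies
\begin{equation}\label{eq:h}
c_h\,t(1-t)\le h(t)\le C_h\sqrt{t(1-t)}
\end{equation}
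with constants $c_h,C_h>0$. This covers the entropy \eqref{eq:entropy}, all R\'enyi entropies of index at least $1/2$, and the particle number variance $h(t)=t(1-t)$.

We denote Schatten norms by $\|\cdot\|_p$, the maximum norm on $\Z^d$ by $|\cdot|$, and set $P^\perp=1-P$. Intervals of sites are understood as subsets of $\Z$. Functions on $\Z$ are identified with multiplication operators. The positive constants $c,C$ may change from line to line.

\subsection{Main result}
Let $a_n$, $n\ge1$, be the partial quotients of $\alpha$ and $p_n/q_n$, $n\ge0$, its convergents. We recall that $q_0=1$ and
\begin{equation}\label{eq:cf}
q_{n+1}=a_{n+1}q_n+q_{n-1},\qquad q_{n+2}\ge2q_n,\qquad |q_n\alpha-p_n|\le 1/q_{n+1}.
\end{equation}
If $\alpha=p_N/q_N$ is rational, the sequence ends with $q_{N+1}:=\infty$. An irrational $\alpha$ is of \emph{bounded type} if $\sup_na_n<\infty$. Our bounds are expressed through
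\begin{equation}\label{eq:PhiPsi}
\Phi_L(\alpha,\nu):=\sum_{n:\,q_n\le L}|q_n\nu|_\T\,\log\frac{2\min\{q_{n+1},L\}}{q_n},\qquad
\Psi_L(\alpha):=\sum_{n:\,q_n\le L^4}a_{n+1}.
\end{equation}

\begin{theorem}\label{th:main}
Let $\alpha$ be irrational. Let $H$ be the almost Mathieu operator with $\lambda=1$ \textup{(}$d=1$\textup{)} or the Hofstadter operator with any $\lambda>0$ \textup{(}$d=2$\textup{)}. There are constants $c,C>0$, depending only on $h$ and $\lambda$, such that for all $\nu\in(0,1)$ and $L\in\N$
\begin{equation}\label{eq:main}
c\,L^{d-1}\Phi_L(\alpha,\nu)\le S_L(\nu)\le C\,L^{d-1}\Psi_L(\alpha).
\end{equation}
Moreover, there is a set $\mathcal F_\alpha\subset(0,1)$ of full measure, containing all rationals in $(0,1)$, for which the following holds with $s_L(\nu):=S_L(\nu)/(L^{d-1}\log L)$.
\begin{enumerate}
\item If $\alpha$ is of bounded type and $\nu\in\mathcal F_\alpha$, then
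\[
0<\liminf_{L\to\infty}s_L(\nu)\le\limsup_{L\to\infty}s_L(\nu)<\infty.
\]
\item For almost every $\alpha$ and all $\nu\in\mathcal F_\alpha$ we have $\liminf s_L(\nu)>0$ and $s_L(\nu)=\mathcal O((\log\log L)^{1+\varepsilon})$ for every $\varepsilon>0$.
\item For every irrational $\alpha$ and all $\nu\in\mathcal F_\alpha$ we have $S_L(\nu)/L^{d-1}\to\infty$. If $\alpha$ is of bounded type, this holds for every $\nu\notin\Z+\alpha\Z$.
\item If $\alpha$ is of bounded type, then $0=\liminf s_L(\nu)<\limsup s_L(\nu)$ for all $\nu$ in a dense $G_\delta$ subset of $(0,1)$.
\end{enumerate}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The area law holds when $E$ lies in a spectral gap. Every $\nu\in(\Z+\alpha\Z)\cap(0,1)$ labels an open gap, by \cite{AYZ} for $\lambda\ne1$ and by the preprint \cite{BF} for $\lambda=1$. Together with these results, which we do not use, part (iii) becomes a complete criterion: for $\alpha$ of bounded type, the area law holds if and only if $\nu\in\Z+\alpha\Z$.
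\item Part (iv) shows that a Widom-type formula $S_L\sim\mathrm{const}\cdot L^{d-1}\log L$ cannot hold for all fillings. We do not know whether $s_L(\nu)$ converges for almost every $\nu$, or whether the factor $(\log\log L)^{1+\varepsilon}$ in (ii) can be removed.
\end{enumerate}
\end{remarks}

The two inequalities in \eqref{eq:main} have independent proofs, and each holds far more generally. For a covariant orthogonal projection $P$ we define its \emph{density} $\nu:=\Tr P(0,0)$ and
\begin{equation}\label{eq:V}
w(y):=\|P(0,y)\|_2^2,\qquad \mathcal V_j(L):=\sum_{y\in\Z^2}w(y)\min\{|y_j|,L\}\quad(j=1,2).
\end{equation}

\begin{theorem}\label{th:lower}
There is a universal constant $c>0$ such that for every $\alpha\in[0,1)$, every covariant orthogonal projection $P$ on $\ell^2(\Z^2;\cK)$ with density $\nu<\infty$ and every $L\in\N$
\begin{equation}\label{eq:lower}
\frac2L\Tr\big(P_{\Lambda_L}-P_{\Lambda_L}^2\big)\ \ge\ \mathcal V_1(L)+\mathcal V_2(L)\ \ge\ c\,\Phi_L(\alpha,\nu).
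\end{equation}
\end{theorem}

\begin{theorem}\label{th:upper}
Let $\alpha$ be irrational. Let $H$ be the operator \eqref{eq:qp} with any real-analytic $v$ \textup{(}$d=1$\textup{)} or the operator \eqref{eq:hof} \textup{(}$d=2$\textup{)}. There is a constant $C$, depending only on $v$ or $\lambda$, such that for all $E\in\R$ and $L\in\N$ the projection $P=1_{(-\infty,E]}(H)$ satisfies
\begin{equation}\label{eq:upper}
\E\big\|\chi_{\Lambda_L}P\chi_{\Lambda_L^c}\big\|_1\le C\,L^{d-1}\Psi_L(\alpha).
\end{equation}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item For $\alpha=0$ we have $\Phi_L=|\nu|_\T\log2L$. Then \eqref{eq:lower} is a lower bound for metals of the kind found in \cite{Wolf,GK}.
\item Let $\alpha$ be of bounded type. By \eqref{eq:lower} and Lemma \ref{lem:arith} below, a covariant projection with $\sum_y|y|w(y)<\infty$ has its density in $\Z+\alpha\Z$. For projections in the rotation $C^*$-algebra this is the gap labelling theorem \cite{PV}. For comparison, the quantization of the Hall conductance in \cite{BES} assumes a finite \emph{second} moment of $w$. The exponent one cannot be lowered, because the fibres $P_\theta=1_{[0,\nu]}(\theta+n\alpha)$ define a projection of any density $\nu\in(0,1)$ with $\sum_y|y|^sw(y)<\infty$ for all $s<1$.
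\item Theorem \ref{th:lower} applies to the Fermi projections of $-\partial_1^2+(-i\partial_2+2\pi\alpha x_1)^2+W$ on $L^2(\R^2)$, where $W$ is bounded and $\Z^2$-periodic. Write $x=n+u$ with $n\in\Z^2$ and $u\in[0,1)^2$, take $\cK=L^2([0,1)^2)$ and conjugate by $e(\alpha n_1u_2)$. Thus, for $\alpha$ of bounded type, the area law of the Landau Hamiltonian \cite{LSS2} is lost whenever a periodic potential produces a density outside $\Z+\alpha\Z$.
\item In one dimension \eqref{eq:lower} is an uncertainty principle. The quantity $\mathcal V_1(L)$ is the averaged number variance of the chain $P_\theta$, and $\mathcal V_2(L)$ is that of its Aubry dual. For the almost Mathieu operator with $\lambda<1$ and $\alpha$ of bounded type, $\mathcal V_2$ is bounded by the area law for the coupling $1/\lambda$ \cite{PS1}. Hence (i) and (iii) of Theorem \ref{th:main} also hold for these chains. In particular, for $\nu\notin\Z+\alpha\Z$ the almost Mathieu operator obeys the area law if and only if $\lambda>1$.
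\end{enumerate}
\end{remarks}

\section{Proof of Theorem \ref{th:lower}}\label{sec:lower}

We measure the weight of $P$ on the length scale $\ell\ge1$ by
\begin{equation}\label{eq:omega}
\omega(\ell):=\ell\sum_{y\in\Z^2}w(y)\sum_{j=1,2}\min\{1,|y_j|/\ell\}^2 .
\end{equation}
This is finite because $\sum_yw(y)=\nu$. The theorem follows by integrating the next estimate over $\ell$. All constants in this section are universal.

\begin{proposition}\label{prop:scale}
Let $p\in\Z$ and $q\in\N$ be coprime, $\ell\ge q$ and $|q\alpha-p|\le2/\ell$. Then $|q\nu|_\T\le C\,\omega(\ell)$.
\end{proposition}

If $\omega(\ell)$ is small, a translation by $q$ sites hardly changes $P_\theta$ in a window of length $\ell$. We deduce that a smoothed particle number with mean $q\nu$ is close to an integer, and that it is almost independent of $\theta$. The difficulty is that the window is long, so that Hilbert--Schmidt norms do not control traces directly. Section \ref{sec:two} overcomes this with estimates which are quadratic in these norms, and which rely on the fact that we compare projections.

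\subsection{Estimates for two projections}\label{sec:two}
Let $P,Q$ be orthogonal projections on $\ell^2(\Z;\cK)$. Let $J$ be a finite interval and $\chi=\chi_J$, and assume that $\chi P$ and $\chi Q$ are Hilbert--Schmidt. We set
\[
D:=P-Q,\qquad \delta:=\|\chi D\|_2,\qquad \langle f\rangle_P:=\Tr(fP\chi)=\sum_nf(n)\Tr P(n,n),
\]
where $f:\Z\to\C$ is supported in $J$.

\begin{lemma}\label{lem:trace}
For every such $f$,
\begin{align}
|\Tr(fPD\chi)|&\le\|f\|_\infty\delta^2+2\delta\|[f,P]\|_2,\label{eq:tr1}\\
|\langle f\rangle_P-\langle f\rangle_Q|&\le2\|f\|_\infty\delta^2+2\delta\big(\|[f,P]\|_2+\|[f,Q]\|_2\big).\label{eq:tr2}
\end{align}
\end{lemma}

\begin{proof}
Since $PD=PQ^\perp=DQ^\perp$, both $\|PD\chi\|_2$ and $\|\chi PD\|_2$ are at most $\delta$. We split $PD=PDP+PDP^\perp$. The operator $D^2$ commutes with $P$, and $PDP=PD^2$. Hence $0\le PDP\le D^2$ and $|\Tr(fPDP\chi)|\le\|f\|_\infty\delta^2$.

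For the second part we interchange the Hilbert--Schmidt operators $fP$ and $PDP^\perp\chi$ under the trace. This gives
\[
\Tr(fPDP^\perp\chi)=\Tr(PDP^\perp fP)=\Tr(PD[f,P]P).
\]
Because $f$ is supported in $J$, we have $[f,P]=\chi[f,P]+\chi^\perp[f,P]\chi$. So the last trace equals
\[
\Tr\big(PD\chi\,[f,P]P\big)+\Tr\big(\chi PD\,\chi^\perp[f,P]\big),
\]
and each term is bounded by $\delta\|[f,P]\|_2$. This proves \eqref{eq:tr1}. Finally, $D=PQ^\perp-(QP^\perp)^*$. Thus \eqref{eq:tr2} follows from \eqref{eq:tr1} for $f$ and from the same bound for $\bar f$ with $P$ and $Q$ interchanged.
\end{proof}

For $u:\Z\to\C$ with $|u|=1$ and $u=1$ outside $J$ we define the Fredholm determinant
\begin{equation}\label{eq:Z}
Z(P,u):=\det\big(1+(u-1)P\chi\big)=\det\nolimits_{\ran P}(PuP).
\end{equation}
The second expression shows that $Z(P,u)$ does not depend on $J$, that $|Z(P,u)|\le1$ and that $\overline{Z(P,u)}=Z(P,\bar u)$.

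\begin{lemma}\label{lem:det}
Let $u,u'$ be as above, and let $u=u'e(f)$ with a real function $f$ supported in $J$. Then
\begin{align}
\big|\overline{Z(P,u)}Z(Q,u)-1\big|&\le C\big(\delta^2+\|[u,P]\|_2^2+\|[u,Q]\|_2^2\big),\label{eq:det1}\\
\big|\overline{Z(P,u')}Z(P,u)-e(\langle f\rangle_P)\big|&\le C\big(\|[u,P]\|_2^2+\|[u',P]\|_2^2+\|[f,P]\|_2^2\big).\label{eq:det2}
\end{align}
\end{lemma}

\begin{proof}
Let $\sigma^2$ be the bracket on the right of \eqref{eq:det1}, and put $b=u-1$. Using $b+\bar b=-\bar bb$ and $Q=P-D$ we find $(1+\bar bP\chi)(1+bQ\chi)=1+Y$ with
\[
Y=-\bar bP^\perp bP\chi-bD\chi-\bar bPbD\chi .
\]
Since $P^\perp bP=[u,P]P$, we have $\|Y\|_2\le C\sigma$. We claim that $|\Tr Y|\le C\sigma^2$. The first term of $Y$ has the trace $-\|P^\perp bP\|_2^2$. The second is covered by \eqref{eq:tr2}. For the third we write
\[
\bar bPbD\chi=\bar b[P,u]D\chi+|b|^2PD\chi
\]
and apply the Cauchy--Schwarz inequality and \eqref{eq:tr1}, noting that $\|[|b|^2,P]\|_2\le4\|[u,P]\|_2$. This proves the claim.

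If $\|Y\|_2\le1/2$, the eigenvalues $y_k$ of $Y$ satisfy $\sum_k|\log(1+y_k)-y_k|\le\sum_k|y_k|^2\le\|Y\|_2^2$. Hence $|\det(1+Y)-1|\le C\sigma^2$ for small $\sigma$. For all other $\sigma$, \eqref{eq:det1} follows from $|Z|\le1$.

For \eqref{eq:det2} we use that $|\det A-\det B|\le\|A-B\|_1$ whenever $A,B$ are contractions which differ from the identity by trace class operators. In finite dimensions this follows by differentiating along the segment from $A$ to $B$, since the adjugate of a contraction is a contraction. The general case follows by approximation. On $\ran P$ take $A=P\bar u'PuP$ and $B=e(PfP)$. Their determinants are the two numbers compared in \eqref{eq:det2}. With $F(t):=Pe(tf)P$ we have
\[
\|F(1)-A\|_1=\|P\bar u'P^\perp uP\|_1\le\|[u',P]\|_2\|[u,P]\|_2 .
\]
Moreover, $F'(t)=2\pi i\,PfP\,F(t)+2\pi i\,PfP^\perp e(tf)P$. The last term has trace norm at most $2\pi\|[f,P]\|_2\|[e(tf),P]\|_2\le4\pi^2t\|[f,P]\|_2^2$. Variation of constants gives $\|F(1)-B\|_1\le2\pi^2\|[f,P]\|_2^2$.
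\end{proof}

\subsection{Proof of Proposition \ref{prop:scale}}
Fix a smooth function $\Theta:\R\to[0,1]$ which vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. For $0\le j\le q$ put
\[
\varphi_j(n):=\Theta\big((n-j)/\ell\big),\qquad u_j:=e(\varphi_j),\qquad f_j:=\varphi_0-\varphi_j .
\]
The functions $u_j-1$ and $f_j$ are supported in $J:=[0,2\ell]$, and $\sum_nf_j(n)=j$. As $\E\|\chi P_\theta\|_2^2=|J|\nu$, the results of Section \ref{sec:two} apply to the fibres for almost every $\theta$. We abbreviate $\omega=\omega(\ell)$.

Let $f$ be supported in $J$, bounded by $\beta$ and Lipschitz with constant $\beta/\ell$. Then $\sum_n|f(n+m)-f(n)|^2\le C\beta^2\ell\min\{1,|m|/\ell\}^2$. By \eqref{eq:fibre} and Parseval's identity,
\begin{equation}\label{eq:comm}
\E\|[f,P_\theta]\|_2^2=\sum_yw(y)\sum_n|f(n+y_1)-f(n)|^2\le C\beta^2\omega .
\end{equation}
This applies to $u_j-1$ with $\beta=C$ and to $f_j$ with $\beta=Cj/\ell$. In the same way, for $|t|_\T\le2/\ell$,
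\begin{equation}\label{eq:shift}
\E\|\chi(P_{\theta+t}-P_\theta)\|_2^2=|J|\sum_yw(y)|e(ty_2)-1|^2\le C\omega .
\end{equation}
Consider the smoothed particle numbers $M_j(\theta):=\langle f_j\rangle_{P_\theta}$. They are real and satisfy $\E M_j=j\nu$.

\emph{Step 1: $M_q$ is close to an integer.} By covariance, $Z(P_{\theta+q\alpha},u_0)=Z(P_\theta,u_q)$. We apply \eqref{eq:det1} with $P=P_\theta$, $Q=P_{\theta+q\alpha}$ and $u=u_0$. Since $|q\alpha|_\T\le2/\ell$, the bounds \eqref{eq:comm} and \eqref{eq:shift} give, after complex conjugation,
\[
\E\big|\overline{Z(P_\theta,u_q)}Z(P_\theta,u_0)-1\big|\le C\omega .
\]
By \eqref{eq:det2} and \eqref{eq:comm}, the same bound holds with $e(M_q(\theta))$ in place of $1$. Therefore $\E|e(M_q)-1|\le C\omega$, and so
\begin{equation}\label{eq:integer}
\E|M_q|_\T\le C\omega .
\end{equation}

\emph{Step 2: $M_q$ is close to a constant.} Let $\Delta_j(t):=\E|M_j(\theta+t)-M_j(\theta)|$, which is a subadditive function of $t$. From \eqref{eq:tr2}, \eqref{eq:comm} and \eqref{eq:shift} we obtain
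\begin{equation}\label{eq:small}
\Delta_j(t)\le C\,(j/\ell)\,\omega\qquad\text{for }|t|_\T\le2/\ell .
\end{equation}
A shift by $|t|\le3/q$ can be split into at most $3\ell/q$ such steps. Hence $\Delta_q(t)\le C\omega$ for $|t|\le3/q$.

Next, $f_q(\cdot-j)-f_q=f_j(\cdot-q)-f_j$. By covariance this means
\[
M_q(\theta+j\alpha)-M_q(\theta)=M_j(\theta+q\alpha)-M_j(\theta).
\]
Thus $\Delta_q(j\alpha)=\Delta_j(q\alpha)\le C\omega$ for $0\le j<q$, again by \eqref{eq:small}. For these $j$ the points $jp/q$ run through all multiples of $1/q$ in $\T$, and $|j\alpha-jp/q|\le2/q$. So every $s\in\T$ has the form $j\alpha+t$ with $|t|\le3/q$. It follows that
\begin{equation}\label{eq:constant}
\E|M_q-q\nu|\le\int_\T\Delta_q(s)\dd s\le C\omega .
\end{equation}
Since $|q\nu|_\T\le|M_q|_\T+|M_q-q\nu|$, the proposition follows from \eqref{eq:integer} and \eqref{eq:constant}. \qed

\subsection{Summation over length scales}
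Let $q_n\le L$. By \eqref{eq:cf}, Proposition \ref{prop:scale} applies to $p_n,q_n$ for all real $\ell$ between $q_n$ and $2\min\{q_{n+1},L\}$. Because $q_{n+5}\ge4q_{n+1}$, no $\ell$ belongs to more than five of these ranges. Integration against $\mathrm d\ell/\ell$ yields
\[
\Phi_L(\alpha,\nu)\le C\int_1^{2L}\omega(\ell)\frac{\mathrm d\ell}{\ell}\le4C\big(\mathcal V_1(L)+\mathcal V_2(L)\big),
\]
where we used $\int_0^{2L}\min\{1,|k|/\ell\}^2\dd\ell\le4\min\{|k|,L\}$. Finally,
\begin{equation}\label{eq:variance}
\Tr\big(P_{\Lambda_L}-P_{\Lambda_L}^2\big)=\|\chi_{\Lambda_L}P\chi_{\Lambda_L^c}\|_2^2=\sum_yw(y)\,\#\{x\in\Lambda_L:x+y\notin\Lambda_L\}.
\end{equation}
The cardinality is at least $L\min\{|y_j|,L\}$ for both $j=1$ and $j=2$. This proves the first inequality in \eqref{eq:lower}. \qed

\section{Proof of Theorem \ref{th:upper}}\label{sec:upper}

We fix $E$ and introduce
\begin{equation}\label{eq:m}
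\pi_\eta(t):=\frac{\eta^2}{t^2+\eta^2},\qquad m(\eta):=\int\pi_\eta(t-E)\dd\mu(t)\qquad(\eta>0).
\end{equation}
The function $m$ is continuous and increases from $0$ to $1$. It measures the number of states per site within distance $\eta$ of $E$.

We first show that these states are spread evenly along the chain for every phase. This implies that the Green function at $E+i\eta$ decays on the length scale $q_n$ as soon as $m(\eta)\ge C/q_n$. We then split $P$ into pieces according to the size of $m(\eta)$. A single piece may contain a huge number of dyadic energy scales, but an interval of the relevant length has eigenvalues on only a few of them. As a result the $n$-th piece contributes at most $Ca_{n+1}L^{d-1}$ to \eqref{eq:upper}.

In Sections \ref{sec:count} and \ref{sec:ct} the operator is \eqref{eq:qp}. Constants depend only on $v$ or $\lambda$.

\subsection{Counting eigenvalues}\label{sec:count}
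For a finite interval $J\subset\Z$ let $H_J$ be the restriction of $H_\theta$ to $J$. For an open interval $W\subset\R$ let $n_J(\theta,W)$ be the number of eigenvalues of $H_J$ in $W$. Deleting a bond is a perturbation with one positive and one negative eigenvalue. Hence, if $J$ is the disjoint union of two intervals $J'$ and $J''$, then
\begin{equation}\label{eq:add}
|n_J-n_{J'}-n_{J''}|\le2 .
\end{equation}
In particular, $n_{J'}\le n_J+4$ for every subinterval $J'\subset J$. We have $\E n_{[1,k]}/k\to\mu(W)$ as $k\to\infty$ \cite{PF}. Applying \eqref{eq:add} to many consecutive copies of $J$, we obtain
\begin{equation}\label{eq:mean}
\big|\E\,n_J(\theta,W)-|J|\mu(W)\big|\le2 .
\end{equation}

\begin{lemma}\label{lem:count}
There is a constant $K\ge1$ such that for every denominator $q=q_n$, every $\theta$, every finite interval $J$ and every bounded open interval $W$
\begin{equation}\label{eq:count}
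n_J(\theta,W)\ge\Big\lfloor\frac{|J|}{3q}\Big\rfloor\big(q\mu(W)-K\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:add} and covariance it suffices to prove $n_{[1,3q]}(\theta,W)\ge q\mu(W)-C$, and we may assume $q\ge3$. Put $F(\theta):=n_{[1,2q]}(\theta,W)$. We claim that there is a half-open arc $\Gamma\subset\T$ of length at least $3/q$ on which the oscillation of $F$ is at most $C$.

Let $t$ be an endpoint of $W$. If $|t|>2+\|v\|_\infty$, the number of eigenvalues below $t$ does not depend on $\theta$, and this endpoint can be ignored. Otherwise consider the determinants $\det(H_I-t)$ for the four intervals
\[
I=[1,2q],\quad[2,2q],\quad[1,2q-1],\quad[2,2q-1].
\]
Up to signs they are the entries of a transfer matrix of determinant one. So for one of the intervals, say $I_t$, the determinant has modulus at least $1/2$ at $\theta=0$. As a function of $\theta$ it is holomorphic and bounded by $C^q$ in a fixed complex strip. By Jensen's formula it has at most $Cq$ zeros on $\T$.

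Divide $\T$ into $\lfloor q/3\rfloor\ge q/6$ equal half-open arcs. One of them, $\Gamma$, contains at most $C$ zeros of the determinants chosen for the two endpoints. The eigenvalues of $H_{I_t}$ are simple and continuous in $\theta$. Thus their number below $t$ changes only at a zero, and by at most one on either side of it. By interlacing, this number differs by at most two from the corresponding number for $[1,2q]$. The claim follows.

By \eqref{eq:mean} there is $\theta_1$ with $n_{[1,q]}(\theta_1,W)\ge q\mu(W)-2$. For $0\le j<q$ we have $|j\alpha-jp_n/q|<1/q$, and $jp_n/q$ runs through all multiples of $1/q$. Hence $\Gamma$ contains points $\theta_1-i\alpha$ and $\theta+j\alpha$ with $0\le i,j<q$. At these points
\begin{align*}
F(\theta_1-i\alpha)&=n_{[1-i,2q-i]}(\theta_1,W)\ge q\mu(W)-6,\\
F(\theta+j\alpha)&=n_{[1+j,2q+j]}(\theta,W)\le n_{[1,3q]}(\theta,W)+4 .
\end{align*}
The two values differ by at most $C$, which proves the lemma.
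\end{proof}

\subsection{A Combes--Thomas estimate}\label{sec:ct}
For a finite interval $I$ let $G_I^\eta:=(H_I-E-i\eta)^{-1}$, extended by zero to $\ell^2(\Z)$. We compare the Green function with itself at half the distance from the real axis. This form of the estimate avoids any loss of powers of $\eta$.

\begin{lemma}\label{lem:ct}
Let $q$ be a denominator of $\alpha$ with $m(\eta)\ge6K/q$. Then for every $\theta$, every finite interval $I$ and all $x,y\in I$
\begin{equation}\label{eq:ct}
|G_I^\eta(x,y)|\le C\,e^{-|x-y|/(3q)}\,|G_I^{\eta/2}(x,y)| .
\end{equation}
\end{lemma}

\begin{proof}
The Green function is symmetric, so let $x\le y$. Denote by $I_-$ and $I_+$ the parts of $I$ to the left and to the right of $[x,y]$. By Cramer's rule, with $z=E+i\eta$,
\[
|G_I^\eta(x,y)|=\frac{|\det(H_{I_-}-z)|\,|\det(H_{I_+}-z)|}{|\det(H_I-z)|}.
\]
Therefore
\begin{equation}\label{eq:ratio}
\log\frac{|G_I^\eta(x,y)|}{|G_I^{\eta/2}(x,y)|}=\Tr k(H_{I_-})+\Tr k(H_{I_+})-\Tr k(H_I),
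\end{equation}
where
\[
k(t):=\log\frac{|t-E-i\eta|}{|t-E-i\eta/2|}=-\frac12\log\Big(1-\frac34\pi_\eta(t-E)\Big).
\]
We have $\frac38\pi_\eta(t-E)\le k(t)\le\log2$. The sets $W_s=\{k>s\}$ are bounded open intervals for $0<s<\log 2$, and $\Tr k(H_J)=\int_0^{\log2}n_J(\theta,W_s)\dd s$. By \eqref{eq:add}, the right-hand side of \eqref{eq:ratio} is at most $4\log2-\Tr k(H_{[x,y]})$. By Lemma \ref{lem:count},
\[
\Tr k(H_{[x,y]})\ge\Big\lfloor\frac{y-x+1}{3q}\Big\rfloor\Big(\frac38\,q\,m(\eta)-K\Big)\ge\frac{y-x}{3q}-1 .\qedhere
\]
\end{proof}

\subsection{A square function estimate}
Define
\[
g_{1,\eta}(t):=\frac{\eta t}{t^2+\eta^2},\qquad g_{2,\eta}(t):=\pi_{2\eta}(t)-\pi_\eta(t)=\frac{3\eta^2t^2}{(t^2+\eta^2)(t^2+4\eta^2)}.
\]
Both are linear combinations, with fixed coefficients, of the four functions $\eta(t\pm i\eta)^{-1}$ and $\eta(t\pm2i\eta)^{-1}$. Direct computation and scaling show that
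\begin{equation}\label{eq:g}
|g_{2,\eta}|\le|g_{1,\eta}|,\qquad g_{1,\eta}^2=\frac\eta2\,\partial_\eta\pi_\eta,\qquad\int_0^\infty g_{1,\eta}(t)g_{2,\eta}(t)\frac{\mathrm d\eta}{\eta}=\kappa\sgn t
\end{equation}
with a constant $\kappa>0$. We partition $(0,\infty)$ into the possibly empty intervals
\[
\Omega_n:=\{\eta>0:\ 6K/q_{n+1}<m(\eta)\le6K/q_n\},\qquad n\ge0 .
\]
For $d=2$ we let $K$ be the larger of the constants of Lemma \ref{lem:count} for the couplings $\lambda$ and $1/\lambda$. For $i=1,2$ and $y\in\Z^d$ set
\[
w_{i,n}(y):=\int_{\Omega_n}\E\big|g_{i,\eta}(H-E)(0,y)\big|^2\frac{\mathrm d\eta}{\eta}.
\]

\begin{lemma}\label{lem:sq}
For $i=1,2$, all $n\ge0$ and all $\varrho\ge0$,
\begin{equation}\label{eq:sq}
\sum_{|y|\ge\varrho}w_{i,n}(y)\le\frac C{q_n}\,e^{-c\varrho/q_{n+1}} .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\Omega_n\neq\varnothing$. Write $q=q_n$, $r=q_{n+1}$ and $g_\eta(t)=g_{i,\eta}(t-E)$. By \eqref{eq:g},
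\begin{equation}\label{eq:total}
\sum_yw_{i,n}(y)=\int_{\Omega_n}\int g_\eta^2\dd\mu\,\frac{\mathrm d\eta}\eta\le\frac12\int_{\Omega_n}m'(\eta)\dd\eta\le\frac{3K}q .
\end{equation}
For the tails we first take $d=1$. For $s=0,1,2,\dots$ put $I_s:=[1-sr,(s+1)r]$, $B:=I_0$ and
\[
D_s(\eta):=\big(g_\eta(H_{I_{s+1}})-g_\eta(H_{I_s})\big)\chi_B ,
\]
where the finite-volume operators are extended by zero. We estimate $D_s$ in two ways.

\emph{Spatial decay.} Let $I\supset B$ have the right endpoint $b=(s+1)r$, and let $I'$ be an extension of $I$ to the right. The resolvent equation gives, for $x\in I'$ and $y\in B$,
\[
G_{I'}^\eta(x,y)-G_I^\eta(x,y)=-G_{I'}^\eta(x,b+1)\,G_I^\eta(b,y).
\]
So $(G_{I'}^\eta-G_I^\eta)\chi_B$ has rank one. For $\eta\in\Omega_n$ we apply Lemma \ref{lem:ct}, with the denominator $r$, to both factors. Since $b-y\ge sr$, this yields
\[
\|(G_{I'}^\eta-G_I^\eta)\chi_B\|\le Ce^{-s/3}\|(G_{I'}^{\eta/2}-G_I^{\eta/2})\chi_B\|\le Ce^{-s/3}/\eta .
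\]
The same holds for extensions to the left. It also holds with $2\eta$ in place of $\eta$, because $m$ is increasing, and with $-\eta$ or $-2\eta$ by complex conjugation. We pass from $I_s$ to $I_{s+1}$ by two one-sided extensions and conclude that
\begin{equation}\label{eq:D1}
\operatorname{rank}D_s(\eta)\le8,\qquad\|D_s(\eta)\|\le Ce^{-s/3}\qquad(\eta\in\Omega_n).
\end{equation}

\emph{Summability over energy scales.} Let $\eta_*:=\sup\Omega_n\in(0,\infty]$ and $W_*:=(E-\eta_*,E+\eta_*)$. Then $\mu(W_*)\le12K/q$. For $\eta_*<\infty$ this follows from $\mu(W_*)\le2m(\eta_*)$, and for $\eta_*=\infty$ from $6K/q\ge1$. We have $|g_\eta(t)|\le\eta/\eta_*$ for $t\notin W_*$, and $\int_0^\infty|g_\eta(t)|\dd\eta/\eta\le\pi/2$ for all $t$. Hence every finite interval $I$ satisfies
\[
\int_{\Omega_n}\|g_\eta(H_I)\|\frac{\mathrm d\eta}\eta\le1+\frac\pi2\,n_I(\theta,W_*).
\]
With \eqref{eq:mean} we get
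\begin{equation}\label{eq:D2}
\E\int_{\Omega_n}\|D_s(\eta)\|\frac{\mathrm d\eta}\eta\le C(s+1)\,\frac rq .
\end{equation}

By \eqref{eq:D1}, $\|D_s\|_2^2\le Ce^{-s/3}\|D_s\|$. Together with \eqref{eq:D2} this gives
\[
\E\int_{\Omega_n}\|D_s(\eta)\|_2^2\frac{\mathrm d\eta}\eta\le C(s+1)e^{-s/3}\,\frac rq .
\]
As $s\to\infty$, the operators $g_\eta(H_{I_s})\chi_B$ converge to $g_\eta(H)\chi_B$ in Hilbert--Schmidt norm, and $\chi_{I_s^c}g_\eta(H_{I_s})=0$. Therefore $\chi_{I_s^c}g_\eta(H)\chi_B=\sum_{s'\ge s}\chi_{I_s^c}D_{s'}(\eta)$. If $x\in B$ and $|y|\ge(s+1)r$, then $x+y\notin I_s$. By stationarity and Minkowski's inequality,
\[
r\sum_{|y|\ge(s+1)r}w_{i,n}(y)\le\E\int_{\Omega_n}\|\chi_{I_s^c}g_\eta(H)\chi_B\|_2^2\frac{\mathrm d\eta}\eta\le Ce^{-s/4}\,\frac rq .
\]
In view of \eqref{eq:total}, this proves \eqref{eq:sq} for $d=1$.

Now let $d=2$. By \eqref{eq:fibre} and Parseval's identity, the sum of $w_{i,n}(y)$ over $y_2$ is the corresponding function of $y_1$ for the almost Mathieu operator. This bounds the sum over $|y_1|\ge\varrho$. By \eqref{eq:dual}, interchanging $y_1$ and $y_2$ amounts to replacing $(\lambda,E,\eta)$ by $(1/\lambda,E/\lambda,\eta/\lambda)$. This substitution preserves the value of $m$ and the measure $\mathrm d\eta/\eta$. So the sum over $|y_2|\ge\varrho$ obeys the same bound.
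\end{proof}

\subsection{Summation over energy scales}
Let $\Lambda=\Lambda_L$, and let $N$ be the largest index with $q_N\le L^4$. Since $\mu(\{E\})=0$, we have $P=\frac12(1-\sgn(H-E))$ almost surely. By \eqref{eq:g},
\[
\sgn t=\sum_{n=0}^NF_n(t)+F_*(t),\qquad F_n:=\frac1\kappa\int_{\Omega_n}g_{1,\eta}g_{2,\eta}\frac{\mathrm d\eta}\eta ,
\]
where $F_*$ is the same integral over $\Omega_*:=\{\eta:m(\eta)\le6K/q_{N+1}\}$.

We have $|F_*|\le1$ and $|F_*|\le\kappa^{-1}\int_{\Omega_*}g_{1,\eta}^2\dd\eta/\eta$. As in \eqref{eq:total}, it follows that $\int F_*(t-E)^2\dd\mu(t)\le C/q_{N+1}\le CL^{-4}$. Hence
\begin{equation}\label{eq:rest}
\E\|\chi_\Lambda F_*(H-E)\|_1\le L^{d/2}\big(\E\|\chi_\Lambda F_*(H-E)\|_2^2\big)^{1/2}\le CL^{d-2}\le C .
\end{equation}

Now fix $n\le N$ and write $q=q_n$, $r=q_{n+1}$. We insert the decomposition of the identity into the rank-one projections $\chi_{\{z\}}$, $z\in\Z^d$, between the two factors of $F_n$. The Cauchy--Schwarz inequality in $(\theta,\eta)$ gives
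\[
\E\|\chi_\Lambda F_n(H-E)\chi_{\Lambda^c}\|_1\le\frac1\kappa\sum_{z\in\Z^d}X_zY_z,
\]
where
\[
X_z^2:=\sum_{x\in\Lambda}w_{1,n}(x-z),\qquad Y_z^2:=\sum_{x\notin\Lambda}w_{2,n}(x-z).
\]

Suppose first that $r\le L$. Let $\varrho(z)$ be the distance from $z$ to whichever of $\Lambda$ and $\Lambda^c$ does not contain $z$. Lemma \ref{lem:sq} gives $X_zY_z\le Cq^{-1}e^{-c\varrho(z)/r}$. At most $C(L+k)^{d-1}$ sites have $\varrho(z)=k$. Thus $\sum_zX_zY_z\le CL^{d-1}r/q$.

Suppose next that $r>L$. For small $c>0$, Lemma \ref{lem:sq} gives $Y_z^2\le C/q$ and $\sum_zX_z^2e^{c|z|/r}\le CL^d/q$. Since $\sum_ze^{-c|z|/r}\le Cr^d$, the Cauchy--Schwarz inequality yields
\[
\sum_zX_zY_z\le C\,\frac{(rL)^{d/2}}q\le CL^{d-1}\frac rq ,
\]
where the last step uses $d\le2$.

In both cases the bound is at most $CL^{d-1}a_{n+1}$, because $r/q\le2a_{n+1}$. Summing over $n\le N$ and adding \eqref{eq:rest} proves \eqref{eq:upper}. \qed

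\section{Proof of Theorem \ref{th:main}}\label{sec:main}

\subsection{The two-sided bound}
The singular values of $\chi_{\Lambda}P\chi_{\Lambda^c}$ are the numbers $\sqrt{t(1-t)}$, where $t$ runs through the eigenvalues of $P_\Lambda$. So \eqref{eq:h} and Theorem \ref{th:upper} give the upper bound in \eqref{eq:main}. For $d=2$ the lower bound follows from \eqref{eq:h} and Theorem \ref{th:lower}.

For $d=1$ we apply Theorem \ref{th:lower} to the Fermi projection of $\widehat H_1$, whose fibres are the Fermi projections of the critical almost Mathieu operator. By \eqref{eq:dual}, $\mathcal V_1=\mathcal V_2$. By Parseval's identity and the one-dimensional version of \eqref{eq:variance},
\[
S_L(\nu)\ge c_h\,\E\Tr\big(P_{\Lambda_L}-P_{\Lambda_L}^2\big)=c_h\,\mathcal V_1(L)\ge c\,\Phi_L(\alpha,\nu).
\]

\subsection{Arithmetic consequences}
We define
\[
\mathcal F_\alpha:=\Big\{\nu\in(0,1):\ \liminf_{k\to\infty}\frac1k\sum_{n<k}|q_n\nu|_\T>0\Big\}.
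\]
By Weyl's theorem \cite[Ch.~1, Thm.~4.1]{KN}, the sequence $(q_n\nu)$ is equidistributed in $\T$ for almost every $\nu$. For these $\nu$ the limit equals $1/4$. If $\nu\in(0,1)$ is rational with denominator $b$, then $b$ cannot divide both of the coprime numbers $q_n$ and $q_{n+1}$. So one of $|q_n\nu|_\T$ and $|q_{n+1}\nu|_\T$ is at least $1/b$, and $\nu\in\mathcal F_\alpha$.

Let $k_L:=\#\{n:q_n\le L\}$. Each logarithm in \eqref{eq:PhiPsi} is at least $\log2$, so that
\begin{equation}\label{eq:Phi}
\Phi_L(\alpha,\nu)\ge\log2\sum_{n<k_L}|q_n\nu|_\T .
\end{equation}
Since $k_L\to\infty$, this proves the first assertion of (iii). The second one follows from \eqref{eq:Phi} and a known criterion \cite{Lar}, whose short proof we include.

\begin{lemma}\label{lem:arith}
If $\alpha$ is of bounded type and $|q_n\nu|_\T\to0$, then $\nu\in\Z+\alpha\Z$.
\end{lemma}

\begin{proof}
Write $q_n\nu=j_n+\varepsilon_n$ with $j_n\in\Z$ and $\varepsilon_n\to0$. The integers $j_{n+1}-a_{n+1}j_n-j_{n-1}=-(\varepsilon_{n+1}-a_{n+1}\varepsilon_n-\varepsilon_{n-1})$ tend to zero, and hence vanish for large $n$. The sequences $(p_n)$ and $(q_n)$ solve the same recursion, and $p_nq_{n+1}-p_{n+1}q_n=\pm1$. So $j_n=Ap_n+Bq_n$ for large $n$, with fixed $A,B\in\Z$. Thus $\nu=\lim j_n/q_n=A\alpha+B$.
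\end{proof}

We have $\log q_n=\mathcal O(n)$ if $\alpha$ is of bounded type, and also for almost every $\alpha$ \cite{Kh}. Then $k_L\ge c\log L$, and \eqref{eq:Phi} gives the lower bounds in (i) and (ii). By \eqref{eq:cf}, the sum $\Psi_L$ has $\mathcal O(\log L)$ terms. This gives the upper bound in (i).

For almost every $\alpha$ we have $\sum_{n\le k}a_n\le Ck\log k+\max_{n\le k}a_n$ for large $k$ \cite{DV}, and $a_n\le n(\log n)^{1+\varepsilon}$ for large $n$ \cite{Kh}. Hence $\Psi_L=\mathcal O(\log L\,(\log\log L)^{1+\varepsilon})$, which completes the proof of (ii).

It remains to prove (iv). The Fermi projections at the fillings $\nu$ and $\nu'$ differ by a projection of density $|\nu-\nu'|$, up to a sign. Thus each matrix entry changes by at most $|\nu-\nu'|$ in the mean, and $s_L$ is a continuous function of $\nu$.

The spectrum is nowhere dense \cite{AJ} and $\mu$ has no atoms. So the fillings which belong to open gaps are dense in $(0,1)$. At these fillings the kernel of $P$ decays exponentially by the usual Combes--Thomas estimate. Bounding the trace norm by the sum of the moduli of the entries gives $S_L=\mathcal O(L^{d-1})$, and so $s_L\to0$. On the other hand, \eqref{eq:Phi} and Weyl's theorem give a constant $c_0>0$ such that $\liminf s_L(\nu)>c_0$ for almost every $\nu$. Therefore all the open sets
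\[
\bigcup_{L>k}\{\nu:s_L(\nu)<1/k\},\qquad\bigcup_{L>k}\{\nu:s_L(\nu)>c_0\}\qquad(k\in\N)
\]
are dense. Their intersection is the required $G_\delta$ set. \qed

\end{document}
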